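\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\mathbin{\widehat{\otimes}}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\maC}{\mathcal{C}}
\newcommand{\maD}{\mathcal{D}}
\newcommand{\maE}{\mathcal{E}}
\newcommand{\maH}{\mathcal{H}}
\newcommand{\maS}{\mathcal{S}}
\newcommand{\maV}{\mathcal{V}}
\newcommand{\CIc}{\mathcal{C}^\infty_c}

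\begin{document}

\title[Potentials that are not invertible at infinity]{An index formula
for perturbed Dirac operators whose potential is not invertible at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvalho and Nistor computed the index of $D+f^{-1}V_0$ on an
even-dimensional Lie manifold $M$, where $D$ is a Dirac operator, $f$
vanishes on $\pa M$, and $V_0$ is invertible there. We remove the
invertibility assumption. To an arbitrary potential $V$ we associate a
family $\VV_r$ of Witten operators on small balls. We prove that $D+V$ has
compact resolvent exactly when $\VV_r^{-1}$ vanishes at infinity, and that
its index is then given by the Carvalho--Nistor formula with $[V_0]$
replaced by $[\VV_r]$. For potentials of finite type, the maximal estimate
is equivalent to a Rockland condition, under which $[\VV_r]$ is the class
of a finite matrix built from a finite jet of $V$. The replacement is
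needed even for potentials that tend to infinity. The uncorrected formula
holds if $V^{-1}=o(f^{1/2})$, and also if $V^2$ is scalar and
$V^{-1}=o(f^{1/3})$. In both cases it can fail when $o$ is replaced by $O$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Since the work of Callias, the index of a Dirac operator coupled with a
potential on a non-compact manifold has been computed in many settings
\cite{Anghel, BM, Bunke, Callias, CN, vdD1, vdD2, KL, Ko1, Ku2, SS}. The
usual hypothesis is that, near infinity, the potential is invertible and
varies slowly in comparison with its size. It then defines a compactly
supported $K$-theory class, and the index is the pairing of this class with
the Dirac operator. In this paper we obtain an index formula without that
hypothesis.

Our starting point is the main theorem of Carvalho and Nistor \cite{CN}.
Let $(M,\maV)$ be an even-dimensional Lie manifold with interior $M_0$, let
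$D$ be the Dirac operator of a graded Clifford module $W\to M$, and let
$E\to M$ be a graded Hermitian bundle. A \emph{potential} is a smooth, odd,
self-adjoint endomorphism $V$ of $E\vert_{M_0}$. We consider
\begin{equation*}
   T = D+V := D\ot 1+1\ot V \quad\text{on } L^2(M_0;W\ot E).
\end{equation*}
For $\alpha\in K^0(M,\pa M)$, and with $\pi:TM\to M$ the projection, put
\begin{equation}\label{eq.indt}
   \ind_t(\alpha):=\ch[\sigma_1(D^+)]\,
   \pi^*\big(\ch(\alpha)\,Td(T_\CC M)\big)\,[TM_0].
\end{equation}
Suppose that
\begin{equation}\label{eq.V}
   V=f^{-1}V_0,\qquad f=\textstyle\prod x_k^{a_k},\quad a_k>0,
\end{equation}
where the $x_k$ define the hyperfaces of $M$ and $V_0$ is smooth on $M$.
The theorem of \cite{CN}, stated there for integer $a_k$, is that
$\ind(T^+)=\ind_t[V_0]$ when $V_0$ is \emph{invertible on $\pa M$}.

If $V_0$ is singular somewhere on $\pa M$, the uncertainty principle may
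still force $T$ to have discrete spectrum. But $V$ need not define a
$K$-theory class, and we shall see that when it does, this class can give
the wrong index. We therefore replace the matrix $V(p)$ by the operator
\begin{equation*}
   \VV_r(p):=d+d^*+\hc(d\phi)+V,\qquad
   \phi=\big(1-\operatorname{dist}(p,\cdot)^2/r^2\big)^{-1},
\end{equation*}
acting on $E$-valued forms on the ball with center $p$ and small radius
$r$. Here $\hc(\xi)=\xi\wedge+\iota_\xi$. We call $\VV_r$ the
\emph{mollified potential}. It does not depend on $W$. Our main result,
Theorem \ref{thm.main}, applies to \emph{every} potential. It says that $T$
has compact resolvent if, and only if, $\|\VV_r(p)^{-1}\|\to0$ as
$p\to\pa M$, and that in this case
\begin{equation}\label{eq.main}
   \ind(T^+)=\ind_t[\VV_r].
\end{equation}
More generally, \eqref{eq.main} holds whenever the essential spectrum of
$T$ avoids an interval $[-\lambda_0,\lambda_0]$ that is independent of $V$.
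Fredholmness alone is not enough (Remark \ref{rmk.fredholm}).

For the potentials \eqref{eq.V}, we compute $[\VV_r]$ in three situations.
First, if $T$ satisfies a subelliptic estimate, the class is determined by
a finite jet of $V$ (Proposition \ref{prop.jets}). Second, if $V$ is of
finite type, we characterize the maximal estimate for $T$ by a condition on
polynomial model operators. Under this condition the formula of \cite{CN}
holds for an endomorphism of a bundle of finite rank,
\begin{equation}\label{eq.VN}
   V^{(N)}=\rho^{-1}B_N\ot1+\sum_{|\nu|\le l}
   \frac{\rho^{|\nu|}}{\nu!}\,Y_{N,\nu}\ot\nabla^\nu V,
\end{equation}
where $B_N$ and $Y_{N,\nu}$ are universal matrices and $\rho$ is an explicit
length scale (Theorem \ref{thm.finite}). The theorem of \cite{CN} is the
case $l=0$. Third, we find the optimal growth of $V$ that guarantees
$[\VV_r]=[V]$. The classical condition gives this when
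$V^{-1}=o(f^{1/2})$. We show that $V^{-1}=o(f^{1/3})$ suffices when $V^2$
is scalar, as it is for Witten deformations and for line bundles $E^\pm$.
Neither condition can be weakened to $O(\cdot)$ (Theorems
\ref{thm.threshold} and \ref{thm.sharp}).

Let us compare this with earlier work. The Lie structure and the special
form \eqref{eq.V} are known to be dispensable. The results of
\cite{Bunke, Ku2} apply to complete manifolds, those of
\cite{vdD1, vdD2, KL} to operator valued potentials, and those of \cite{SS}
to spectral triples. All of them assume invertibility at infinity. Kottke
\cite{Ko2} treats bounded potentials with a kernel of constant rank at the
boundary of an asymptotically conic manifold, and finds a non-local
correction. Gesztesy and Waurick \cite{GW} compute a regularized index for
some non-Fredholm operators. Our situation is closer to the index problem
for hypoelliptic operators on closed manifolds, studied by van Erp
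\cite{vE} and Mohsen \cite{Mo}. Mohsen's formula inverts a Connes--Thom
isomorphism, and \eqref{eq.VN} plays the role of that inverse here. The
model operators and the form of the criterion in Theorem \ref{thm.finite}
come from Helffer and Nourrigat \cite{HNo}. See \cite{HNi} for Witten
Laplacians, \cite{Shen} for the weight that we use, and \cite{KS} for
discreteness criteria in terms of balls.

The proof of \eqref{eq.main} computes in two ways the index of an operator
on a neighborhood of the diagonal of $M_0\times M_0$. This is the mechanism
of Kasparov's Poincar\'e duality \cite{Kas}, combined with Atiyah's rotation
trick \cite{At}. The family $\VV_r$ is built from Witten's deformation
\cite{Wi}. It and its truncations are analogues of the spectral localizer
of Loring and Schulz-Baldes \cite{LSB}. We construct $[\VV_r]$ in Section
\ref{sec1}, prove the index formula in Section \ref{sec2}, and compute the
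class in Section \ref{sec3}. Throughout, $M$ is connected, has non-empty
boundary, and has even dimension $n$.

\section{Mollified potentials}\label{sec1}

In this section we define the family $\VV_r$, decide where it is
invertible, and represent its class by finite matrices. Here and in Section
\ref{sec2}, constants denoted $C$ are independent of $V$ and of the points
of $M_0$, while $C_V$ may depend on $V$. In this section, $C$ is also
independent of $r$.

\subsection{Dirac operators on Lie manifolds}
A Lie manifold is a compact manifold with corners $M$ with a Lie algebra
$\maV$ of vector fields tangent to the faces, such that $\maV=\Gamma(A)$
for a vector bundle $A\to M$ extending $TM_0$. A metric on $A$ gives a
complete metric $g$ of bounded geometry on $M_0$ \cite{ALN, Bui}. We denote
its distance by $\delta$ and its open balls by $\BB(p,r)$. The bundles $W$
and $E$ carry even metric $A$-connections, that of $W$ being admissible.
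Their curvatures, their smooth sections over $M$, and $d\log f$ are bounded
with all covariant derivatives. In particular, $f(p)/f(q)$ is bounded when
$\delta(p,q)$ is. We fix a function $f\le1$ as in \eqref{eq.V}, but $V$ is
an arbitrary potential until Section \ref{sec3}.

Clifford multiplication satisfies $c(\xi)^2=-|\xi|^2$, and $\{\,,\}$
denotes the anticommutator. The complex exterior bundle $\Lambda$, graded
by parity, is a Clifford module with $c(\xi)=\xi\wedge-\iota_\xi$ and Dirac
operator $d+d^*$. We have $\hc(\xi)^2=|\xi|^2$ and
$\{c(\xi),\hc(\xi')\}=0$. We write $T_\Lambda$ for the operator $T$ with
$W$ replaced by $\Lambda$. Note that $V$ anticommutes with both $c(\xi)$
and $\hc(\xi)$.

The operator $T$ is essentially self-adjoint on $\CIc$ \cite{Ch}, and we
use the same letter for an operator and its closure. For $O\subset M_0$
open, let
\begin{equation*}
   \gamma_V(O):=\inf\{\|Tu\| : u\in\CIc(O),\ \|u\|=1\},\qquad
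   \gamma_\infty:=\sup_{K\text{ compact}}\gamma_V(M_0\smallsetminus K).
\end{equation*}
For a locally finite smooth partition $\sum\chi_j^2=1$, we have the
localization formula
\begin{equation}\label{eq.ims}
   \textstyle\sum\|T\chi_ju\|^2=\|Tu\|^2+\sum\big\||d\chi_j|u\big\|^2 .
\end{equation}
Using two cutoffs, we find for each $0\le\lambda<\gamma_\infty$ a compact
set $K$ such that
\begin{equation}\label{eq.coercive}
   \|Tu\|^2\ge\lambda^2\|u\|^2-C_V\|u\|_{L^2(K)}^2 .
\end{equation}
As usual, Rellich's lemma and Weyl's criterion show that $\gamma_\infty$ is
the distance from $0$ to the essential spectrum of $T$. Thus $T$ has compact
resolvent exactly when $\gamma_\infty=\infty$.

\subsection{Witten operators on balls}
Choose $r_0\le1$ so that $2r_0$ is less than the injectivity radius, closed
balls of radius at most $r_0$ are geodesically convex, and
$\nabla_q^2\delta(p,q)^2\ge g$ when $\delta(p,q)\le r_0$. We shall decrease
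$r_0$ twice, independently of $V$. For $\delta(p,q)<r\le r_0$, let
$\phi(p,q):=(1-\delta(p,q)^2/r^2)^{-1}$. Then
\begin{equation}\label{eq.phi}
   |d_q\phi|^2=4r^{-2}(\phi^4-\phi^3),\qquad
   |\nabla^2\phi|\le Cr^{-2}\phi^3,\qquad \nabla_q^2\phi\ge r^{-2}g,
\end{equation}
where the second estimate concerns the Hessian in both variables.

\begin{defn}
The \emph{mollified potential} is the family of operators
\begin{equation*}
   \VV_r(p):=T_\Lambda+\hc(d_q\phi)\quad\text{on }
   L^2(\BB(p,r);\Lambda\ot E),\qquad p\in M_0.
\end{equation*}
\end{defn}

The anticommutator of $T_\Lambda$ and $\hc(d_q\phi)$ is
$\sum\nabla_q^2\phi(e_i,e_j)c(e_i)\hc(e_j)$, which does not involve $V$.
Hence \eqref{eq.phi} gives, for $u\in\CIc(\BB(p,r))$,
\begin{equation}\label{eq.basic}
   \|\VV_r(p)u\|^2\ge\|T_\Lambda u\|^2+r^{-2}\|\phi^2u\|^2-Cr^{-2}\|u\|^2 .
\end{equation}
The next lemma shows that no boundary condition is needed.

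\begin{lem}\label{lem.sa}
Let $Q$ be a symmetric, elliptic, first order differential operator with
bounded symbol on a Riemannian manifold. Let $\phi\ge1$ be smooth, with
$d(1/\phi)$ bounded. Assume that multiplication by $\phi^2$ is bounded from
$\CIc$, with the graph norm of $Q$, to $L^2$. If $u,Qu\in L^2$ and $\phi$
is proper on the support of $u$, then $u$ is in the graph closure of $\CIc$.
\end{lem}

\begin{proof}
The sections $(\phi^{-1}-\epsilon)_+u$ are in $H^1$, have compact support,
and are bounded in the graph norm as $\epsilon\to0$. The hypothesis then
gives $\phi u\in L^2$. Let $\chi\in\CIc(\RR)$ equal $1$ near $0$. The
differential of $\chi(\epsilon\phi)$ is $O(\phi)$ uniformly in $\epsilon$
and tends to $0$ pointwise. So $\chi(\epsilon\phi)u\to u$ in the graph norm.
\end{proof}

By this lemma and \eqref{eq.basic}, $\VV_r(p)$ is essentially self-adjoint
and has compact resolvent.

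\begin{lem}\label{lem.witten}
If $r_0$ is small enough, the kernel of $d+d^*+\hc(d_q\phi)$ on
$L^2(\BB(p,r);\Lambda)$ is spanned by the function $e^{-\phi}$, and the other
eigenvalues have modulus at least $1/r$.
\end{lem}

\begin{proof}
The square of this operator is
$(\nabla+d_q\phi)^*(\nabla+d_q\phi)+2\nabla_q^2\phi+\mathcal R$. Here the
Hessian acts on forms as a derivation, and the Weitzenb\"ock term
$\mathcal R$ is bounded and vanishes on functions. By \eqref{eq.phi}, the
square is at least $2r^{-2}-C\ge r^{-2}$ in positive degrees. The kernel
therefore consists of the functions $u$ with $du+u\,d_q\phi=0$. Finally,
every non-zero eigenvalue of the square occurs on odd forms.
\end{proof}

In the following lemma, $\|L^{-1}\|^{-1}$ means $0$ if $L$ is not
invertible.

\begin{lem}\label{lem.gap}
There is a constant $C_0$, independent of $V$, $p$, and $r$, such that
\begin{equation*}
   \gamma_V(\BB(p,r))-C_0/r\ \le\ \|\VV_r(p)^{-1}\|^{-1}\ \le\
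   \gamma_V(\BB(p,r/2))+C_0/r .
\end{equation*}
\end{lem}

\begin{proof}
Suppose first that $W=\Lambda$. The first inequality follows from
\eqref{eq.basic}, and the second from $|d_q\phi|\le C/r$ on $\BB(p,r/2)$.

In general, trivialize $W$ over $\BB(p,r)$ by radial parallel transport,
and let $(e_i)$ be a radially parallel orthonormal frame. Up to an
endomorphism of norm at most $C$, the operator $T$ becomes
$\sum c(e_i)\nabla^E_{e_i}+V$ on $W_p\ot E$, with constant matrices
$c(e_i)$. Since $n$ is even, $W_p$ is a sum of copies of the spinor module
with one of its two gradings. Reversing the grading changes the sign of
$1\ot V$, and conjugation by the grading of $E$ restores it. Thus all
summands give unitarily equivalent operators. The same applies to
$\Lambda$, so on subsets of $\BB(p,r)$ the numbers $\gamma_V$ for $W$ and
for $\Lambda$ differ by at most $C$.
\end{proof}

\subsection{The $K$-theory class}\label{ss.class}
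Let $\maH_p$ be the space of $L^2$ functions on the unit ball of $T_pM_0$
with values in $\Lambda_p\ot E_p$. Let
$B:=d+d^*+\hc\big(d(1-|y|^2)^{-1}\big)$ be the Euclidean Witten operator on
$\maH_p$. Its domain $\maD$, with the graph norm, embeds in $H^1$. By the
proof of Lemma \ref{lem.witten}, its kernel is canonically $E_p$.

We identify $L^2(\BB(p,r);\Lambda\ot E)$ unitarily with $\maH_p$, using
$y\mapsto\exp_p(ry)$, radial parallel transport, and the square root of the
Jacobian. Let $V^p(y)\in\End(E_p)$ be the radial transport of $V(\exp_py)$.
By the Gauss lemma, $r\,\hc(d_q\phi)$ becomes exactly the zeroth order term
of $B$. Therefore
\begin{equation}\label{eq.normal}
   r\VV_r(p)=B+Z_{p,r}+rV^p(ry).
\end{equation}
Here $Z_{p,r}$ is a symmetric first order operator, independent of $V$,
whose principal symbol is a linear combination of the $c(e_i)$. Its
coefficients are smooth in $p$, $r\in[0,r_0]$, and $|y|\le1$, and are
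uniformly $O(r)$. We decrease $r_0$ so that
$\|Z_{p,r}u\|\le\frac12(\|Bu\|+\|u\|)$. Then $\VV_r(p)$ has domain $\maD$,
and its resolvent is norm continuous in $(p,r)$.

Let $L$ be any family of odd self-adjoint operators on a graded Hilbert
bundle over $M_0$, with compact and norm continuous resolvent. If $L$ is
invertible outside a compact set, it has an index class
$[L]\in K^0(M_0)=K^0(M,\pa M)$. This is the class of the Kasparov module
$L(L^2+\chi)^{-1/2}$, where $\chi\ge0$ has compact support and is positive
where $L$ is not invertible. In finite rank it is the usual difference
class. It is additive, vanishes for invertible families, and is unchanged
by multiplication by a positive function and by homotopies that are
invertible outside a fixed compact set. If $L$ is invertible outside the
interior of a compact set $K$, then $[L]$ is the image of
$[L\vert_K]\in K^0(K,\pa K)$.

By Lemma \ref{lem.gap}, $[\VV_r]$ is defined when $\gamma_\infty>C_0/r$.
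If $\gamma_\infty=\infty$, the same lemma shows that $[\VV_r]$ does not
depend on $r$ and does not change when a bounded potential is added to $V$.

Let $\Pi_N$ be the spectral projection of $B$ for $[-N,N]$. It commutes
with changes of orthonormal frames, so its range is a graded vector bundle
of finite rank. In the next lemma we fix frames and write $\maH$ for
$\maH_p$.

\begin{lem}\label{lem.truncate}
Let $\maS$ be a norm compact set of symmetric operators $S:\maD\to\maH$.
Assume that $\|Su\|\le\frac12\|Bu\|+b\|u\|$ for some fixed $b$, and that
each $B+S$ is invertible. Then there are $N_0$ and $\eta>0$ such that
\begin{equation*}
   B+(1-s)S+s\,\Pi_NS\Pi_N+S'
\end{equation*}
is invertible for all $S\in\maS$, $s\in[0,1]$, $N\ge N_0$, and all
symmetric $S':\maD\to\maH$ of norm at most $\eta$.
\end{lem}

\begin{proof}
For $\eta<1/2$, these operators are self-adjoint on $\maD$ and have compact
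resolvent. If the statement fails, there are $N_j\to\infty$, $S_j\to S$,
$S_j'\to0$, $s_j$, and unit vectors $u_j$ in the corresponding kernels. The
relative bound shows that $Bu_j$ is bounded, so we may assume that
$u_j\to u\neq0$ in $\maH$. For $v\in\maD$ we have
$\Pi_{N_j}S_j\Pi_{N_j}v\to Sv$. Hence $(u,(B+S)v)=0$ for all $v\in\maD$, a
contradiction.
\end{proof}

\begin{prop}\label{prop.matrix}
Suppose that $\VV_r$ is invertible outside the interior of a compact set
$K$. For all large $N$, the endomorphism $\Pi_N\VV_r\Pi_N$ is invertible on
$\pa K$, and its restriction to $K$ represents $[\VV_r]$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem.truncate} to the operators $S=Z_{p,r}+rV^p(ry)$, for
$p\in\pa K$ and all frames at $p$. At $s=1$ we obtain the direct sum of
$r\Pi_N\VV_r\Pi_N$ and the invertible operator $B\vert_{\ker\Pi_N}$.
\end{proof}

The lowest truncation $\Pi_0\VV_r\Pi_0$ is the average of $V$ against a
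bump function, which explains our terminology. The next lemma gives a case
in which mollification does not change the class.

\begin{lem}\label{lem.compare}
Suppose that $V$ is invertible outside a compact set $K_0$, and that
$\gamma_{tV}(M_0\smallsetminus K_0)>C_0/r$ for all $t\ge1$. Then
$[\VV_r]=[V]$.
\end{lem}

\begin{proof}
Let $K$ be a compact set containing the $2r$-neighborhood of $K_0$. By
Lemma \ref{lem.gap}, we may replace $V$ by $tV$. Consider over $K$ the
homotopy
\begin{equation*}
   L_s(p)=B+Z_{p,sr}+t\,rV^p(sry),\qquad 0\le s\le1 .
\end{equation*}
The anticommutator of $B+Z_{p,sr}$ and $V^p(sry)$ is uniformly bounded. So
$L_s^2\ge t^2/C_V-C_Vt>0$ on $\pa K$ when $t$ is large. The family $L_0$
equals $t\,rV$ on $\ker B=E$. It is invertible on the orthogonal complement,
since $L_0^2\ge B^2$.
\end{proof}

\section{Index formula for arbitrary potentials}\label{sec2}

In this section $r\le r_0$ is fixed, and constants may depend on it. Let
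\begin{equation*}
   \Omega:=\{(p,q)\in M_0\times M_0:\delta(p,q)<r\},
\end{equation*}
with the product metric. Subscripts $1$ and $2$ indicate operators acting
in $p$ and in $q$. We compute in two ways the index of
\begin{equation*}
   Q:=D_1+\VV_r\quad\text{on }L^2(\Omega;W_p\ot\Lambda_q\ot E_q),
\end{equation*}
where $\VV_r$ acts in $q$ for each fixed $p$.

\subsection{Homotopies with varying domains}
We need the following form of the stability of the index.

\begin{lem}\label{lem.stable}
Let $Q_s$, $s\in[0,1]$, be odd self-adjoint operators with a common graded
core $\maC$, such that $Q_sv$ is continuous in $s$ for $v\in\maC$. Assume
that there are no $s_j$ and unit vectors $u_j$ such that $u_j\to0$ weakly
and $\|Q_{s_j}u_j\|\to0$. Then $Q_s^+$ is Fredholm, with index independent
of $s$.
\end{lem}

\begin{proof}
Fredholmness follows from Weyl's criterion. Fix $t$ and let $F=\ker Q_t$.
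There is $\eta>0$ such that $\|Q_su\|\ge2\eta\|u\|$ for $u\perp F$ and $s$
near $t$. Otherwise there would be $s_j\to t$ and unit vectors $u_j\perp F$
with $Q_{s_j}u_j\to0$. Testing against $\maC$ shows that each weak limit
point of $u_j$ lies in $F$, hence is zero, contrary to the hypothesis.

The spectral subspace $F_s$ of $Q_s$ for $[-\eta,\eta]$ therefore satisfies
$\dim F_s^\pm\le\dim F^\pm$. Approximating $F^\pm$ in the graph norm, we
get subspaces of $\maC^\pm$ of the same dimensions on which
$\|Q_sv\|\le\frac\eta2\|v\|$ for $s$ near $t$. This gives the opposite
inequalities. Since $\ind(Q_s^+)=\dim F_s^+-\dim F_s^-$, the index is
locally constant.
\end{proof}

We shall use two observations for each operator on $\Omega$ below. First,
cutoffs in $p$ with small gradient approximate any element of the maximal
domain by sections supported over compact subsets of $M_0$. On such
supports $\phi$ is proper. So Lemma \ref{lem.sa} gives essential
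self-adjointness on $\CIc(\Omega)$ once the graph norm controls
$\|\phi^2u\|$ over compact subsets of $M_0$. Second, let $\Omega_K$ be the
part of $\Omega$ where $p$ lies in a compact set $K$. If $u_j$ is bounded in
$H^1_{loc}(\Omega)$ and $\phi^2u_j$ is bounded in $L^2$, then $u_j$ is
precompact in $L^2(\Omega_K)$.

\subsection{Reduction to a pairing}
Let $\langle\alpha,[D]\rangle\in\ZZ$ be the Kasparov product of
$\alpha\in K^0(M_0)$ with the $K$-homology class of $D$. The Atiyah--Singer
theorem for compactly supported symbol classes (see \cite{AS} and
\cite[Section 1]{CN}) gives
\begin{equation}\label{eq.AS}
   \langle\alpha,[D]\rangle=\ind_t(\alpha).
\end{equation}

We also use Kucerovsky's criterion \cite[Theorem 13]{Ku1}, in the following
form. Let $L$ be an odd, regular, self-adjoint operator with compact
resolvent on a countably generated graded Hilbert $\maC_0(M_0)$-module
$\maE$. Let $Q'$ be odd and self-adjoint, with compact resolvent, on
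$\maE\ot_{\maC_0(M_0)}L^2(M_0;W)$. Then
$\ind(Q'^+)=\langle[L],[D]\rangle$ if the following conditions hold.
\begin{itemize}
\item[(K1)] For homogeneous $\xi$ spanning a dense subspace of $\maE$, the
map $v\mapsto\xi\ot v$ sends $\maD(D)$ to $\maD(Q')$, and
$v\mapsto Q'(\xi\ot v)-(-1)^{\deg\xi}\xi\ot Dv$ is bounded.
\item[(K2)] $\maD(Q')\subset\maD(L\ot1)$.
\item[(K3)] The form $\re((L\ot1)u,Q'u)$ is bounded below on $\maD(Q')$.
\end{itemize}

\begin{prop}\label{prop.first}
If $\gamma_\infty$ exceeds a constant independent of $V$, then $Q^+$ is
Fredholm and $\ind(Q^+)=\langle[\VV_r],[D]\rangle$.
\end{prop}

\begin{proof}
For $s\in[0,1]$, let $L_s:=f(p)^{-s}\VV_r$ and $Q_s:=D_1+L_s$. Since $D_1$
anticommutes with $T_\Lambda$, the operator $\{D_1,\VV_r\}$ is an
endomorphism of norm at most $C\phi^3$, by \eqref{eq.phi}. Moreover,
\begin{equation*}
   \{D_1,L_s\}=-s\,c(d\log f)L_s+f^{-s}\{D_1,\VV_r\}.
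\end{equation*}
Using \eqref{eq.basic}, $f\le1$, and
$\phi^3\le\epsilon\phi^4+\epsilon^{-3}$, we obtain for $u\in\CIc(\Omega)$
\begin{equation}\label{eq.anti}
   |(\{D_1,L_s\}u,u)|\le\tfrac12\|L_su\|^2+C_1\|f^{-s}u\|^2,
\end{equation}
with $C_1$ independent of $V$ and $s$. If $\gamma_\infty$ is large enough,
Lemma \ref{lem.gap} gives $\VV_r(p)^2\ge4(C_1+1)$ outside a compact set $K$.
Hence
\begin{equation}\label{eq.large}
   \tfrac14\|L_su\|^2\ge(C_1+1)\|f^{-s}u\|^2-C_V\|u\|^2_{L^2(\Omega_K)},
\end{equation}
and consequently
\begin{equation}\label{eq.Qs}
   \|Q_su\|^2+C_V\|u\|^2_{L^2(\Omega_K)}\ge
   \tfrac14\|L_su\|^2+\|f^{-s}u\|^2 .
\end{equation}
By \eqref{eq.basic}, the right-hand side controls $\|\phi^2u\|^2$, so $Q_s$
is essentially self-adjoint. A sequence as in Lemma \ref{lem.stable} would
tend to $0$ in $L^2(\Omega_K)$, contradicting \eqref{eq.Qs}. Thus
$\ind(Q^+)=\ind(Q_1^+)$. Since $f^{-1}$ is proper, \eqref{eq.Qs} also shows
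that $Q_1$ has compact resolvent.

Let $\maE$ be the module of continuous sections of $(\maH_p)$ that vanish
at infinity. The resolvents $(L_1(p)\pm i)^{-1}$ are compact, are norm
continuous, and vanish at infinity. So $L_1$ is regular and self-adjoint on
$\maE$, has compact resolvent, and represents $[\VV_r]$. The tensor product
of $\maE$ and $L^2(M_0;W)$ is the space on which $Q_1$ acts. For
$\xi\in\CIc(\Omega;\Lambda_q\ot E_q)$, the difference in (K1) is
multiplication by a smooth compactly supported section, so (K1) holds.
Condition (K2) follows from \eqref{eq.Qs}. Finally, \eqref{eq.anti} and
\eqref{eq.large} give
\begin{equation*}
   2\re(L_1u,Q_1u)=2\|L_1u\|^2+(\{D_1,L_1\}u,u)\ge-C_V\|u\|^2,
\end{equation*}
which is (K3).
\end{proof}

\subsection{Exchanging the two variables}
We now let the Witten operator act in $p$ instead of $q$.

\begin{prop}\label{prop.second}
If $\gamma_\infty$ exceeds a constant independent of $V$, then
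$\ind(Q^+)=\ind(T^+)$.
\end{prop}

\begin{proof}
Denote by $c_W$ and $c_\Lambda$ the two anticommuting Clifford actions on
$W_q\ot\Lambda_q$, and by $\varepsilon$ the grading of $\Lambda_q$. The
operator
\begin{equation*}
   G_0:=\exp\Big(\frac\pi4\sum_ic_W(e_i)c_\Lambda(e_i)\Big)\,
   (1\otimes\varepsilon)
\end{equation*}
is even, unitary, and parallel. Conjugation by the exponential sends
$(c_W,c_\Lambda,\hc)$ to $(c_\Lambda,-c_W,\hc)$. Hence conjugation by $G_0$
sends $(c_W,c_\Lambda,\hc)$ to $(c_\Lambda,c_W,-\hc)$. Composing $G_0$ with
parallel transport along the short geodesic between $p$ and $q$, we get an
even unitary
\begin{equation*}
   G:W_p\ot\Lambda_q\to W_q\ot\Lambda_p
\end{equation*}
over $\Omega$, with bounded covariant derivative. Parallel transport takes
$d_q\phi$ to $-d_p\phi$, and $G\otimes1$ intertwines the two actions of
$V(q)$. Therefore
\begin{equation*}
   GQG^{-1}=B_1+T_2+R_0,\qquad B_1:=(d+d^*)_1+\hc(d_p\phi),
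\end{equation*}
where $R_0$ is odd, symmetric, bounded, and independent of $V$.

Again $\{B_1,T_2\}$ is an endomorphism of norm at most $C\phi^3$. Since
$\phi$ is symmetric in $p$ and $q$, the estimate \eqref{eq.basic} and Lemma
\ref{lem.witten} apply to $B_1$. For $s\ge1$ we obtain
\begin{equation}\label{eq.sB}
   \|(sB_1+T_2)u\|^2\ge\|T_2u\|^2+\tfrac12s^2\|B_1u\|^2-C_2s\|u\|^2 .
\end{equation}
In particular, $sB_1+T_2$ is essentially self-adjoint.

Let $e(p,q)$ be $e^{-\phi(p,q)}$, normalized so that $\int e^2\,dp=1$ for
each $q$. Define an even isometry $I$ from $L^2(M_0;W\ot E)$ to sections
over $\Omega$ by $(Iv)(p,q):=e(p,q)v(q)$. For $v\in\CIc$,
\begin{equation*}
   (sB_1+T_2)Iv=ITv+c(d_qe)v .
\end{equation*}
The operator $R:=c(d_qe)I^*$ is bounded, and $I^*R=0$ because
$\int e\,d_qe\,dp=0$. Put $R_1:=R+R^*$, and fix $s_0\ge1$ with
$s_0^2/(2r^2)-C_2s_0>\|R_1\|^2$. Neither $R_1$ nor $s_0$ depends on $V$.
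The self-adjoint operator $Q':=s_0B_1+T_2-R_1$ satisfies $Q'I=IT$ on a core
of $T$. So $I$ intertwines the resolvents, and $Q'\cong T\oplus Q''$. By
Lemma \ref{lem.witten}, $\|B_1u\|\ge\|u\|/r$ when $I^*u=0$. Hence $Q''$ is
invertible, by \eqref{eq.sB} and the choice of $s_0$. Thus
$\ind(Q'^+)=\ind(T^+)$.

It remains to apply Lemma \ref{lem.stable} to the segment joining
$GQG^{-1}$ to $Q'$. Suppose that $u_j$ is a sequence as in that lemma. We
may take $u_j\in\CIc(\Omega)$. By \eqref{eq.sB} and \eqref{eq.basic},
$\phi^2u_j$ is bounded, so $u_j\to0$ in $L^2(\Omega_K)$ for every compact
$K$. Applying \eqref{eq.coercive} in $q$ for each $p$, we get
$\liminf\|T_2u_j\|\ge\gamma_\infty$. Now \eqref{eq.sB} yields
\begin{equation*}
   \gamma_\infty^2\le C_2s_0+(\|R_0\|+\|R_1\|)^2 .
\end{equation*}
For larger $\gamma_\infty$ there is no such sequence.
\end{proof}

\subsection{The index theorem}
We can now prove our main result.

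\begin{thm}\label{thm.main}
Let $(M,\maV)$ be an even-dimensional Lie manifold and let $0<r\le r_0$.
There is a constant $\lambda_0$ such that the following holds for every
potential $V$.
\begin{itemize}
\item[(i)] The operator $T=D+V$ has compact resolvent if, and only if,
$\VV_r(p)$ is invertible near $\pa M$ and $\|\VV_r(p)^{-1}\|\to0$ as
$p\to\pa M$.
\item[(ii)] Suppose that $T$ has compact resolvent or, more generally, no
essential spectrum in $[-\lambda_0,\lambda_0]$. Then $\VV_r$ is invertible
outside a compact set, $T^+$ is Fredholm, and
\begin{equation*}
   \ind(T^+)=\ch[\sigma_1(D^+)]\,
   \pi^*\big(\ch[\VV_r]\,Td(T_\CC M)\big)\,[TM_0].
\end{equation*}
\end{itemize}
\end{thm}

\begin{proof}
If $\gamma_\infty=\infty$, then $\|\VV_r(p)^{-1}\|\to0$ by Lemma
\ref{lem.gap}. Conversely, if $\|\VV_r(p)^{-1}\|\to0$, that lemma gives
$\gamma_V(\BB(p,r/2))\to\infty$. By bounded geometry, there is a partition
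$\sum\chi_j^2=1$ subordinate to balls of radius $r/2$, with
$\sum|d\chi_j|^2$ bounded. So $\gamma_\infty=\infty$, by \eqref{eq.ims}.
Part (ii) follows from Propositions \ref{prop.first} and \ref{prop.second}
and Equation \eqref{eq.AS}.
\end{proof}

Integration over the fibers of $TM$ gives the usual simplification.

\begin{cor}
If $M$ is spin and $D$ is the spin Dirac operator twisted with a bundle
$F$, then, under the hypothesis of Theorem \ref{thm.main}(ii),
\begin{equation*}
   \ind(T^+)=\widehat A(M)\ch(F)\ch[\VV_r]\,[M].
\end{equation*}
\end{cor}

\section{Degenerate potentials}\label{sec3}

In this section we compute $[\VV_r]$ for $V=f^{-1}V_0$, where $V_0$ is
smooth on $M$ but may be singular on $\pa M$. Of this form we use only the
bounds $|\nabla^kV|\le C_kf^{-1}$. From now on, constants may depend on $V$.

\subsection{The case of subelliptic operators}
Fix an integer $l\ge0$. Taylor's formula along geodesics gives, for
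$|y|\le2r_0$,
\begin{equation}\label{eq.taylor}
   |V^p(y)-J^p(y)|\le\frac{C|y|^{l+1}}{f(p)},\qquad
   J^p(y):=\sum_{k\le l}\frac1{k!}\nabla^kV(p)(y,\dots,y).
\end{equation}

\begin{prop}\label{prop.jets}
Suppose that $\|f^{-\epsilon}u\|\le C(\|Tu\|+\|u\|)$ for all $u\in\CIc$, and
that $(l+2)\epsilon>1$. Let $\rho:=\min(r_0,\kappa f^\epsilon)$, where
$\kappa$ is a large constant. Then $[\VV_r]$ is the class of the family
$B+Z_{p,\rho}+\rho J^p(\rho y)$.
\end{prop}

\begin{proof}
Near $\pa M$ we have $\gamma_V(\BB(p,r_0))\ge f(p)^{-\epsilon}/C$. For
$\kappa$ large, Lemma \ref{lem.gap} then gives
$\|(s\VV_s(p))^{-1}\|\le1$ for $p$ near $\pa M$ and $\rho(p)\le s\le r_0$.
So we may deform the radius to $\rho(p)$. By \eqref{eq.taylor}, replacing
$V^p$ by $J^p$ in \eqref{eq.normal} then changes the operator by
$O(\rho^{l+2}/f)$, which tends to $0$ at $\pa M$.
\end{proof}

\subsection{The case of potentials of finite type}
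Let
\begin{equation*}
   m:=1+\sum_{k\le l}|\nabla^kV|^{1/(k+1)} .
\end{equation*}

\begin{defn}
We say that $V$ is of \emph{finite type} $l$ if $fm^{l+2}\to\infty$ at
$\pa M$. Its \emph{limit polynomials} are then the limits of the
polynomials $m(p_j)^{-1}J^{p_j}(y/m(p_j))$, written in orthonormal frames,
along sequences $p_j\to\pa M$.
\end{defn}

For example, $V$ is of finite type $l$ if
$V_0,\nabla V_0,\dots,\nabla^lV_0$ have no common zero on $\pa M$. The
limit polynomials form a compact set. None of them is zero, since
$m\to\infty$ and $\nabla^kV$ differs from its symmetrization by
$O(\sum_{j<k}|\nabla^jV|)=O(m^k)$.

We write $D_0$ for the Euclidean Dirac operator of a fiber of $W$. A
function on $\RR^n$ has \emph{polynomial growth} if its $L^2$ norm on
$\{|y|<R\}$ is bounded by a polynomial in $R$. For $\kappa>0$, let
\begin{equation*}
   \rho:=\min(r_0,\kappa/m),\qquad
   V^{(N)}(p):=\Pi_N\big(\rho^{-1}B+J^p(\rho y)\big)\Pi_N .
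\end{equation*}
This is the endomorphism \eqref{eq.VN}, with $B_N=\Pi_NB$,
$Y_{N,\nu}=\Pi_Ny^\nu\Pi_N$, and symmetrized derivatives.

\begin{thm}\label{thm.finite}
For $V$ of finite type $l$, the following are equivalent.
\begin{itemize}
\item[(i)] $\|mu\|\le C(\|Tu\|+\|u\|)$ for all $u\in\CIc$.
\item[(ii)] For every limit polynomial $P$, the equation $(D_0+P)v=0$ has
no non-zero solution of polynomial growth.
\end{itemize}
If they hold, $T$ has compact resolvent and domain
$\{u\in H^1:mu\in L^2\}$. Moreover, for $\kappa$ large and
$N\ge N_0(\kappa)$, the endomorphism $V^{(N)}$ is invertible near $\pa M$,
its inverse is $O(1/m)$, and $[\VV_r]=[V^{(N)}]$. Hence
\begin{equation*}
   \ind(T^+)=\ch[\sigma_1(D^+)]\,
   \pi^*\big(\ch[V^{(N)}]\,Td(T_\CC M)\big)\,[TM_0].
\end{equation*}
\end{thm}

\begin{proof}
Write $\delta=\delta(p,q)\le r_0$. Taylor's formula for each $\nabla^kV$,
together with $f^{-1}\le Cm^{l+2}$, gives
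\begin{equation}\label{eq.slow}
   m(q)\le C\,m(p)\,(1+\delta m(p))^{l+1}.
\end{equation}
Thus $1+\delta m(q)\le C(1+\delta m(p))^{l+2}$. Exchanging $p$ and $q$, we
see that $m(p)/m(q)$ is also bounded by a constant times a power of
$1+\delta m(p)$.

\emph{(ii) implies (i).} Let $\BB_p:=\BB(p,r_0/m(p))$. Let
$w_p(q):=(1+\delta m(p))^{-b}$ for $\delta<r_0$, and $w_p(q):=0$ otherwise.
For $b$ large, the preceding bounds give, uniformly in $q$,
\begin{equation}\label{eq.average}
   \int m(p)^nw_p(q)\,dp\le C,\qquad
   \int_{\{p\,:\,q\in\BB_p\}}m(p)^n\,dp\ge C^{-1}.
\end{equation}
If (i) fails, there are $u_j\in\CIc$ with
$j^2(\|Tu_j\|^2+\|u_j\|^2)<\|mu_j\|^2$. By \eqref{eq.average} and Fubini's
theorem, there are points $p_j$ such that
\begin{equation*}
   \int w_{p_j}\big(|mu_j|^2+j^2|Tu_j|^2+j^2|u_j|^2\big)
   <C\int_{\BB_{p_j}}|mu_j|^2 .
\end{equation*}
The third term forces $m(p_j)\ge j/C$, so $p_j\to\pa M$. Let $v_j(y)$ be the
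radial transport of $u_j(\exp_{p_j}(y/m(p_j)))$, normalized in
$L^2(|y|<r_0)$. By the first term, the $L^2$ norm of $v_j$ on $\{|y|<R\}$ is
bounded by a fixed polynomial in $R$, for $R<r_0m(p_j)$. Let $T^{(j)}$ be
$m(p_j)^{-1}T$ in the variable $y$. By the second term, $T^{(j)}v_j\to0$ in
$L^2_{loc}$.

Along a subsequence, \eqref{eq.taylor} shows that the coefficients of
$T^{(j)}$ converge locally uniformly to those of $D_0+P$, for some limit
polynomial $P$. By elliptic estimates and Rellich's lemma, a further
subsequence of $v_j$ converges in $L^2_{loc}$. The limit is a non-zero
solution of $(D_0+P)v=0$ of polynomial growth, so (ii) fails.

\emph{(i) implies (ii).} For $q\in\BB(p,s)$ and $s\le r_0$, \eqref{eq.slow}
gives $sm(p)\le C(1+sm(q))^{l+2}$. Since $m\to\infty$, (i) shows that, for
$p$ near $\pa M$,
\begin{equation}\label{eq.scale}
   s\,\gamma_V(\BB(p,s))\ge C^{-1}(sm(p))^{1/(l+2)}-C .
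\end{equation}
Taking $s=R/m(p_j)$ and passing to the limit, we find, for each limit
polynomial $P$, that the Euclidean operator $D_0+P$ satisfies
\begin{equation}\label{eq.shnol}
   R\,\gamma_P(\{|y|<R\})\to\infty\quad\text{as }R\to\infty .
\end{equation}
Suppose that $(D_0+P)v=0$ and $v\neq0$. Multiplying $v$ by a cutoff with
gradient $O(1/R)$, we deduce from \eqref{eq.shnol} that
$\|v\|_{L^2(|y|<R/2)}=o(\|v\|_{L^2(|y|<R)})$. So $v$ does not have
polynomial growth.

\emph{The domain and the class.} Assume (i). Since $|V|\le m$, the graph
norm of $T$ on $\CIc$ is equivalent to $\|u\|_{H^1}+\|mu\|$. This and
essential self-adjointness give the domain and the compactness of the
resolvent.

For $\kappa$ large, \eqref{eq.scale} and Lemma \ref{lem.gap} give
$\|(s\VV_s(p))^{-1}\|\le1$ for $p$ near $\pa M$ and $\rho(p)\le s\le r_0$.
Hence $[\VV_r]=[\rho\VV_\rho]$. By \eqref{eq.normal} and \eqref{eq.taylor},
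\begin{equation*}
   \rho\VV_\rho(p)=B+\rho J^p(\rho y)+o(1)\quad\text{as }p\to\pa M,
\end{equation*}
in the norm of operators $\maD\to\maH$. Let $\maS$ be the compact set of
multiplication operators $\kappa P(\kappa y)$, with $P$ a limit polynomial.
The distance from $\rho J^p(\rho y)$ to $\maS$ tends to $0$, and
$\|(B+S)u\|\ge\|u\|$ for $S\in\maS$. By Lemma \ref{lem.truncate}, for large
$N$ the segment from $\rho\VV_\rho$ to
$\rho V^{(N)}\oplus B\vert_{\ker\Pi_N}$ consists, near $\pa M$, of
invertible operators. They remain invertible after adding any real number
of modulus at most $\eta/2$, which gives the bound on the inverse of
$V^{(N)}$. The index formula now follows from Theorem \ref{thm.main}.
\end{proof}

If $V_0$ is invertible on $\pa M$, we may take $l=0$. The limit polynomials
are then invertible constants, $V^{(N)}$ is the direct sum of $V$ and an
invertible endomorphism, and we recover the theorem of \cite{CN}. In the
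following application, $V$ may vanish on a non-compact set.

\begin{cor}\label{cor.psi}
Let $V=f^{-1}\psi U$, where $\psi\ge0$ is a smooth function on $M$ and $U$
is a potential that is smooth on $M$ and invertible on $\pa M$. If $V$ is
of finite type, then $T$ has compact resolvent and $\ind(T^+)=\ind_t[U]$.
\end{cor}

\begin{proof}
Each limit polynomial has the form $hU_\infty$, where $U_\infty$ is constant
and invertible and $h\ge0$ is a non-zero polynomial. Let $v$ be a solution
of $(D_0+hU_\infty)v=0$ of polynomial growth. Let $w=(R^2+|y|^2)^{-b}$,
with $b$ large and $R\ge1$. Pairing the equation with $wU_\infty v$ and
taking real parts, we get
\begin{equation*}
   \int wh|v|^2\le\frac CR\int w|v|^2 .
\end{equation*}
The function $m_h:=\sum_{k\le l}|\nabla^kh|^{1/(k+1)}$ has a positive lower
bound and satisfies \eqref{eq.slow} on all of $\RR^n$. Let $O_y$ and $O_y'$
be the balls with center $y$ and radii $1/m_h(y)$ and $2/m_h(y)$. For each
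$\eta>0$ there is $C_\eta$, independent of $y$, with
\begin{equation*}
   \int_{O_y}|v|^2\le\eta\int_{O_y'}|v|^2+C_\eta\int_{O_y}h|v|^2 .
\end{equation*}
Indeed, after rescaling $O_y$ to the unit ball, $h/m_h(y)$ lies in a compact
set of non-zero, non-negative polynomials. If the inequality failed,
elliptic estimates and Rellich's lemma would produce a non-zero $L^2$
function annihilated by one of them. Multiplying by $w(y)m_h(y)^n$ and
integrating in $y$, we obtain
\begin{equation*}
   \int w|v|^2\le(C\eta+C_\eta'/R)\int w|v|^2 .
\end{equation*}
Taking $\eta$ small and then $R$ large gives $v=0$. By Theorem
\ref{thm.finite}, $T$ has compact resolvent.

For a constant $a>0$, the potential $V+aU$ has the same mollified class as
$V$. For $t\ge1$ and $u$ supported near $\pa M$, we have
\begin{equation*}
   \re\big((D+t(V+aU))u,Uu\big)\ge(a/C-C)\|u\|^2 .
\end{equation*}
For $a$ large, Lemma \ref{lem.compare} identifies this class with
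$[V+aU]=[U]$.
\end{proof}

\subsection{The case of potentials that tend to infinity}
If $V$ is invertible outside a compact set, the class $[V]$ is defined, and
one may ask whether it computes the index. In case (a) below,
$V^2+\{D,V\}$ tends to infinity, which is the classical situation
\cite{Anghel, BM, Bunke}. In case (b), $|\nabla V|/|V|^2$ may be unbounded.
The proof uses a local multiplier, in the manner of Friedrichs \cite{Fr}.

\begin{thm}\label{thm.threshold}
Let $V=f^{-1}V_0$ be invertible outside a compact subset of $M_0$. Assume
that, at $\pa M$, either
\begin{itemize}
\item[(a)] $\|V^{-1}\|=o(f^{1/2})$, or
\item[(b)] $V^2$ is scalar and $\|V^{-1}\|=o(f^{1/3})$.
\end{itemize}
Then $T$ has compact resolvent, $[\VV_r]=[V]$, and $\ind(T^+)=\ind_t[V]$.
\end{thm}

\begin{proof}
Let $\tau:=f^{1/2}$ in case (a) and $\tau:=f^{1/3}$ in case (b). For $p$
near $\pa M$, let $\lambda(p)$ be the minimum of $\|V^{-1}\|^{-1}$ on the
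closure of $\BB(p,\tau(p))$, attained at a point $q$. Then
$\lambda\tau\to\infty$. Let $U$ be the extension of $V(q)|V(q)|^{-1}$ by
radial parallel transport from $q$. We claim that
\begin{equation}\label{eq.positive}
   \tfrac12\{U,V\}\ge\lambda-C/\tau\quad\text{on }\BB(p,\tau(p)).
\end{equation}
Write a point of this ball as $\exp_qy$, with $|y|\le2\tau$. In case (a),
use \eqref{eq.taylor} at $q$ with $l=0$; the remainder is
$O(\tau/f)=O(1/\tau)$. In case (b), use it with $l=1$; the remainder is
$O(\tau^2/f)=O(1/\tau)$. The linear term contributes
\begin{equation*}
   \tfrac12\{U,\nabla_yV\}(q)=\tfrac1{2\lambda}\nabla_y(V^2)(q).
\end{equation*}
This is a non-negative scalar, because the closed ball is convex and $V^2$
is minimal on it at $q$. This proves \eqref{eq.positive}.

Since $\{D,U\}$ is uniformly bounded, for $p$ near $\pa M$, $t\ge1$, and
$u\in\CIc(\BB(p,\tau(p)))$ we get
\begin{equation*}
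   \|(D+tV)u\|\,\|u\|\ge\re((D+tV)u,Uu)\ge\tfrac12\lambda(p)\|u\|^2 .
\end{equation*}
As $|d\tau|\le C\tau$, there is a partition $\sum\chi_j^2=1$ near $\pa M$,
subordinate to such balls, with $\sum|d\chi_j|^2\le C\tau^{-2}$. By
\eqref{eq.ims}, $\|(D+tV)u\|\ge\|\tau^{-1}u\|$ for $u$ supported outside a
compact set independent of $t\ge1$. Lemma \ref{lem.compare} and Theorem
\ref{thm.main} complete the proof.
\end{proof}

\begin{thm}\label{thm.sharp}
In every even dimension, each of the two cases of Theorem
\ref{thm.threshold} becomes false when $o$ is replaced by $O$. There are
examples with $V_0$ smooth on $M$ in which $T$ has compact resolvent,
$\ind(T^+)=0$, and $\ind_t[V]=\pm2$.
\end{thm}

\begin{proof}
It suffices to treat $n=2$. Higher dimensions follow by taking products
with copies of $S^2$ and its Dolbeault operator, which has index $1$.

Let $M$ be the disc, with a metric that has a cylindrical end with
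coordinates $(t,\theta)$. Let $x=e^{-t}$ on the end, $\mu:=1/x$, and let
$\chi\ge0$ be a cutoff supported in the end and equal to $1$ near $\pa M$.
Let $D$ be the spin Dirac operator. Put
\begin{equation*}
   P_1(w):=\begin{pmatrix}1&w\\-w&0\end{pmatrix},\qquad P_2(w):=w^2 .
\end{equation*}
For $l=1,2$, define potentials $\Phi_\epsilon$ on trivial bundles, with the
trivial connection, by
\begin{equation*}
   \Phi_\epsilon^+:=\chi\,\mu\,P_l(\mu\sin\theta+i\epsilon\cos\theta),
   \qquad 0\le\epsilon\le1 .
\end{equation*}
With $f=x^{l+1}$, the endomorphism $f\Phi_\epsilon$ is smooth on $M$. For
$\epsilon>0$, the argument of $P_l$ has modulus at least $\epsilon$ near
$\pa M$. So $\|\Phi_\epsilon^{-1}\|=O(x)=O(f^{1/(l+1)})$. For $l=2$, the
square of $\Phi_\epsilon$ is scalar. In both cases $\det P_l(w)=w^2$, so
$\det\Phi_\epsilon^+$ has winding number $\pm2$ at infinity. Hence
$\ind_t[\Phi_\epsilon]=\pm2$ for $\epsilon>0$.

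We next apply Theorem \ref{thm.finite} to $\Phi_0$. Let $w=\mu\sin\theta$.
Near $\pa M$ we have $|\nabla^k\Phi_0|\le C\mu^{k+1}(1+|w|)^{l-k}$ for
$k\le l$. Also $|\Phi_0|\ge\mu|w|^l$, and
$|\pa_\theta^l\Phi_0|\ge\mu^{l+1}/C$ where $|w|\le1$. Thus $m$ is comparable
to $\mu(1+|w|)^l$, and $\Phi_0$ is of finite type $l$. If
$|w(p_j)|\to\infty$, the limit polynomial is a non-zero multiple of the
leading coefficient of $P_l$. It is then an invertible constant, and
\eqref{eq.shnol} holds. If $w(p_j)\to a\in\RR$, the limit polynomial is
given in the standard frames by $P^+(y)=bP_l(a\pm by_2)$, with $b>0$.

In the latter case, $D_0+P$ is the sum of the anticommuting operators
$c(e_1)\pa_1$ and $L:=c(e_2)\pa_2+P$. So \eqref{eq.shnol} will follow if
$L$ is invertible on $L^2(\RR)$. Since
$L^2\ge-\pa_2^2+|y_2|^{2l}/C-C$, it has compact resolvent. Let $\beta$ be
the potential with $\beta^+=1$. If $Lv=0$, then
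\begin{equation*}
   0=\re(Lv,\beta v)=\tfrac12(\{\beta,P\}v,v).
\end{equation*}
On both $E^+$ and $E^-$, $\frac12\{\beta,P\}$ is the Hermitian part of
$P^+$. For $l=2$ this is $b(a\pm by_2)^2$, so $v=0$. For $l=1$ it is
$\operatorname{diag}(b,0)$, so the first component of $v=(v_1,v_2)$
vanishes. The first row of $Lv=0$ then reads $(a\pm by_2)v_2=0$, so again
$v=0$. Thus \eqref{eq.shnol} holds for all limit polynomials, and $D+\Phi_0$
satisfies the conditions of Theorem \ref{thm.finite}.

Since $|\Phi_\epsilon-\Phi_0|\le C\epsilon m$, for small $\epsilon$ the
operator $D+\Phi_\epsilon$ has the same domain as $D+\Phi_0$, compact
resolvent, and the same index. Adding the bounded potential $\beta$ does not
change this index either. Finally, $\{D,\beta\}=0$ and
$\{\beta,\Phi_0\}\ge0$ on all of $M_0$, so
\begin{equation*}
   \re((D+\Phi_0+\beta)u,\beta u)\ge\|u\|^2 .
\end{equation*}
Hence $D+\Phi_0+\beta$ is invertible, and the index is $0$.
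\end{proof}

\begin{rmk}\label{rmk.fredholm}
One cannot take $\lambda_0=0$ in Theorem \ref{thm.main}. On the same
surface, let $V^+=\epsilon\chi e^{i\theta}$. The operator $D$ is Fredholm,
because the spin structure on the circle is the bounding one. So $T^+$ is
Fredholm of index $0$ for small $\epsilon$. For $p$ near $\pa M$, the
constant matrix $U=V(p)/\epsilon$ anticommutes with $\VV_r(p)-V$, and
$\frac12\{U,V\}\ge\epsilon\cos r>0$ on $\BB(p,r)$. Thus $[\VV_r]$ is
defined for all $\epsilon>0$ and is independent of $\epsilon$. By Lemma
\ref{lem.compare}, applied with $\epsilon$ large, it equals $[V]$. Hence
$\ind_t[\VV_r]=\pm1$.
\end{rmk}

\end{document}
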